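\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{rk}[defn]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\crit}{Crit}

\title[Compactness of expanding gradient Ricci solitons]{A short proof of the compactness of conical expanding gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Deruelle's compactness theorem for expanding gradient Ricci solitons with nonnegative Ricci curvature, including the convergence of their asymptotic cones. The convexity of the potential function replaces the noncollapsing theorem of Petrunin and Tuschmann, and a single application of the maximum principle gives the uniform decay of the curvature together with its derivatives.
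\end{abstract}
\maketitle

\section{Introduction}

A Ricci flow that starts from a metric cone and respects its scaling symmetry is described by an expanding soliton. An \emph{expanding gradient Ricci soliton}, or \emph{expander}, is a complete connected Riemannian manifold $(M^n,g)$ together with a smooth function $f$ such that
$$\nabla^2f=\Ric(g)+\frac g2 .$$
It is \emph{normalized} if $\int_Me^{-f}d\mu_g=(4\pi)^{n/2}$. Examples with nonnegative curvature include Bryant's rotationally symmetric expanders \cite[Chap.~1]{Chow} and those constructed by Schulze and Simon \cite{SS} and by Deruelle \cite{Der16}. This note is about sequences of expanders and the behaviour of their cones in the limit.

\begin{defn}\label{def}
Let $p\in M$ and $r_p:=d_g(p,\cdot)$. The asymptotic curvature ratios of $g$ are
$$\A^k_g:=\limsup_{x\to\infty}r_p(x)^{2+k}|\nabla^k\Rm(g)|(x),\qquad k\geq0 .$$
A cone $(C(X),dr^2+r^2g_X,o)$ over a smooth closed manifold $(X,g_X)$ is the asymptotic cone of $(M,g)$ if $(M,tg,p)$ converges to it as $t\to0$ in the pointed Gromov--Hausdorff sense, and smoothly away from the apex $o$.
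\end{defn}

A sequence $(M_i,g_i,p_i)$ converges to a complete $(M,g,p)$ in the \emph{pointed $C^\infty$ topology} if there are open sets $U_i\ni p$ exhausting $M$ and embeddings $\Psi_i:U_i\to M_i$ with $\Psi_i(p)=p_i$ and $\Psi_i^*g_i\to g$ in $C^\infty_{loc}$. For expanders we also require $\Psi_i^*f_i\to f$ in $C^\infty_{loc}$. The basic criterion is the following form of the Cheeger--Gromov theorem.

\begin{theo}[Hamilton \cite{Ham95}]\label{ham}
Let $(M^n_i,g_i,p_i)$ be complete, with $\inf_i\inj_{g_i}(p_i)>0$ and $\sup_i\sup_{M_i}|\nabla^k\Rm(g_i)|<\infty$ for each $k\geq0$. Then a subsequence converges in the pointed $C^\infty$ topology.
\end{theo}

Fix $n\geq2$, $\lambda_0>0$ and nonnegative numbers $(\Lambda_k)_{k\geq0}$. Let $\mathfrak M=\mathfrak M(n,\lambda_0,(\Lambda_k)_{k\geq0})$ be the class of normalized pointed expanders $(M^n,g,\nabla f,p)$ such that
$$\Ric(g)\geq0,\qquad\crit(f)=\{p\},\qquad\sup_M|\Rm(g)|\leq\lambda_0,\qquad\A_g^k\leq\Lambda_k\quad\text{for all }k\geq0 .$$
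(If $n=1$ or $\lambda_0=0$, only the Gaussian soliton satisfies these conditions.) Our aim is a new proof of the following result.

\begin{theo}[Deruelle {\cite[Theorem 1.3]{Der}}]\label{main}
The class $\mathfrak M$ is compact in the pointed $C^\infty$ topology, and each of its members has an asymptotic cone. More precisely, every sequence $(M_i,g_i,\nabla f_i,p_i)$ in $\mathfrak M$ has a subsequence that converges to some $(M_\infty,g_\infty,\nabla f_\infty,p_\infty)\in\mathfrak M$ and whose asymptotic cones $C(X_i)$ converge to the asymptotic cone $C(X_\infty)$ of the limit, in the pointed Gromov--Hausdorff sense and smoothly away from the apex.
\end{theo}

There are two difficulties: no lower volume bound is assumed, and the bounds $\A^k_g\leq\Lambda_k$ do not say at what distance from $p$ the decay of the curvature begins.

In \cite{Der}, collapsing is ruled out at infinity. The volume of the link is bounded from below by the Gauss--Bonnet formula when $n$ is odd, and by the $\pi_2$-theorem of Petrunin and Tuschmann \cite{PT} when $n$ is even. We rule it out at $p$ instead. The potential increases strictly along every geodesic issuing from $p$, so none of them returns to $p$, and Klingenberg's lemma bounds $\inj_g(p)$ from below. This works in the same way in all dimensions, and no estimate of the asymptotic volume ratio or of the entropy is needed.

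For the second difficulty, \cite{Der} proves a nonlinear estimate for $|\Rm|$ and then treats the derivatives by induction, with a further family of barriers. We treat them together. Let $v$ be the translate of $f$ satisfying $\Delta v+|\nabla v|^2=v$, and let $B$ be a large constant. The whole estimate comes from looking at a maximum point of
$$v-\frac Bu,\qquad\text{where}\quad u:=\max_{0\leq j\leq k}|\nabla^j\Rm(g)|^{\frac2{j+2}} .$$
Besides Theorem \ref{ham} and basic comparison geometry, we quote only Hamilton's soliton identity, the evolution inequality for $|\nabla^k\Rm|^2$ and Shi's estimates. No result of \cite{Der} is used.

The proof owes the following to earlier work.
\begin{itemize}
\item The plan of deducing the convergence of the cones from a uniform decay estimate is Deruelle's, and so is the use of $v$. The closest precedent for our test function is \cite[Proposition 4.1]{Der}, where the minimum principle is applied to $(vu+1)^{-1}+2v^{-1}$ with $u$ a multiple of $|\Rm|$. Our $u^{-1/2}$ is a pointwise version of the usual curvature scale.
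\item That convex functions obstruct closed geodesics is classical. C.-W. Chen \cite[Theorem 5]{CWC} used the soliton equation in this way in his study of the injectivity radius at infinity.
\item The asymptotic cone of an expander with quadratic curvature decay was constructed by Chen and Deruelle \cite{CD}; see also \cite[Theorem 3.2]{Der} and \cite{CH}. We obtain it as the initial value of the associated Ricci flow. This is a standard point of view, found for instance in \cite{CDS} and, for shrinkers, in \cite{KW}. We include the proof because we need to know what its constants depend on.
\end{itemize}
Related local estimates for general Ricci flows with $|\Rm|\leq C/t$ are due to Simon \cite{Sim} and B.-L. Chen \cite{BLC}. In dimension four, Bamler and Chen \cite{BC} have proved a compactness theorem for expanders with nonnegative scalar curvature, under topological assumptions. We do not use these results.

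Section \ref{sec2} collects the properties of the potential and of the associated Ricci flow. Section \ref{sec3} constructs the asymptotic cone from a decay bound on the curvature. Section \ref{sec4} shows that this bound holds uniformly on $\mathfrak M$ and proves Theorem \ref{main}.

\section{Soliton identities and first estimates}\label{sec2}

In Sections \ref{sec2} and \ref{sec3}, $(M^n,g,\nabla f,p)$ is an expander, not necessarily normalized, with
\begin{equation}\label{H}
\Ric(g)\geq0,\qquad\nabla f(p)=0,\qquad\sup_M|\Rm(g)|\leq\lambda_0 .
\end{equation}

\subsection{The potential function}
Let $\Delta_f:=\Delta+\nabla_{\nabla f}$, let $\R_g$ be the scalar curvature, and set
$$F:=f-f(p),\qquad v:=|\nabla f|^2+\R_g+\frac n2,\qquad b:=n^2\lambda_0+\frac n2 .$$
By Hamilton's identity \cite[Chap.~1]{Chow}, $|\nabla f|^2+\R_g-f$ is constant, and the trace of the soliton equation is $\Delta f=\R_g+n/2$. Hence
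\begin{equation}\label{v}
v=F+v(p),\qquad0<v(p)\leq b,\qquad\Delta_fv=v .
\end{equation}

\begin{lemma}\label{pot}
We have $\crit(f)=\{p\}$, $\inj_g(p)\geq\pi/\sqrt{\lambda_0}$, and
\begin{equation}\label{chain}
\frac{r_p^2}4\leq F\leq|\nabla f|^2\leq v\leq\left(\frac{r_p}2+\sqrt b\right)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:[0,\infty)\to M$ be any unit speed geodesic with $\gamma(0)=p$, and let $h:=F\circ\gamma$. Then $h(0)=h'(0)=0$ and $h''\geq1/2$. Therefore $h(s)\geq s^2/4$, and $(h')^2\geq h$ because $((h')^2-h)'=h'(2h''-1)\geq0$. This proves the first two inequalities in \eqref{chain} and shows that $\crit(f)=\{p\}$. The third inequality is $\R_g+n/2\geq0$. It implies $|\nabla\sqrt v|\leq1/2$, which gives the fourth.

The sectional curvatures are at most $\lambda_0$. If $\inj_g(p)<\pi/\sqrt{\lambda_0}$, Klingenberg's lemma \cite[Chap.~6]{Pet} therefore provides a geodesic loop based at $p$. This is impossible, since $h(s)>0$ for all $s>0$.
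\end{proof}

\subsection{The associated Ricci flow}
The vector field $V:=\nabla^gf$ grows at most linearly by \eqref{chain}, so it is complete. For $t>0$, let $\phi_t$ be its flow at time $-\log t$. Then $\phi_t$ fixes $p$, preserves $V$, and satisfies $\phi_s\circ\phi_t=\phi_{st}$. By the soliton equation,
$$g(t):=t\,\phi_t^*g$$
solves the Ricci flow $\partial_tg(t)=-2\Ric(g(t))$ with $g(1)=g$, and
\begin{equation}\label{scale}
|\nabla^k\Rm(g(t))|_{g(t)}=t^{-1-k/2}\,|\nabla^k\Rm(g)|\circ\phi_t .
\end{equation}
Here and below, curvature tensors are differentiated with the connection of their own metric, unless stated otherwise.

\begin{lemma}\label{rough}
For each $j\geq0$, the function $w:=|\nabla^j\Rm(g)|^2$ is bounded by a constant depending only on $n$, $j$, $\lambda_0$, and
\begin{equation}\label{evol}
\Delta_fw\geq-(j+2)w-c(n,j)\sum_{i=0}^j|\nabla^i\Rm(g)|\,|\nabla^{j-i}\Rm(g)|\,|\nabla^j\Rm(g)| .
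\end{equation}
\end{lemma}

\begin{proof}
Shi's estimates \cite{Shi} state that a complete Ricci flow on $[1/2,1]$ with $|\Rm|\leq2\lambda_0$ satisfies $|\nabla^j\Rm|\leq C(n,j,\lambda_0)$ at time $1$. They apply to $g(t)$ by \eqref{scale}. Next, every Ricci flow satisfies \cite[\S13]{Ham82}
$$(\partial_t-\Delta)|\nabla^j\Rm|^2\leq c(n,j)\sum_{i=0}^j|\nabla^i\Rm|\,|\nabla^{j-i}\Rm|\,|\nabla^j\Rm| .$$
By \eqref{scale}, the left-hand side at $t=1$ equals $-(j+2)w-\Delta_fw$.
\end{proof}

\section{Asymptotic estimates}\label{sec3}

In this section we assume, in addition to \eqref{H}, that there are constants $(C_k)_{k\geq0}$ such that
\begin{equation}\label{D}
v^{1+k/2}|\nabla^k\Rm(g)|\leq C_k\quad\text{on }M,\qquad k\geq0 .
\end{equation}
We write $M^*:=M\setminus\{p\}$.

\subsection{The flow at time zero}
By \eqref{chain},
$$\partial_t(tF\circ\phi_t)=(F-|\nabla f|^2)\circ\phi_t\leq0,\qquad\partial_t(tv\circ\phi_t)=(v-|\nabla f|^2)\circ\phi_t\geq0 .$$
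The functions $tF\circ\phi_t$ and $tv\circ\phi_t$ differ by $tv(p)$, so they converge uniformly to a common limit as $t\to0$. Call this limit $r^2/4$, with $r\geq0$. Then
\begin{equation}\label{squeeze}
F\leq tF\circ\phi_t\leq\frac{r^2}4\leq tv\circ\phi_t\leq v,\qquad0<t\leq1 .
\end{equation}
In particular $r$ vanishes exactly at $p$.

\begin{prop}\label{zero}
As $t\to0$, $g(t)$ converges in $C^\infty_{loc}(M^*)$ to a metric $g(0)\geq g(t)$. For all $k\geq0$, $\delta>0$ and $t\in(0,1]$,
\begin{equation}\label{rate}
|\nabla^k(g(t)-g(0))|_g\leq C(n,k,\delta,C_0,\dots,C_k)\,t\quad\text{on }\{F\geq\delta\},
\end{equation}
where $\nabla$ is the connection of $g$.
\end{prop}

\begin{proof}
By \eqref{scale}, \eqref{D} and \eqref{squeeze}, on $\{F\geq\delta\}\times(0,1]$ we have
$$|\nabla^k\Rm(g(t))|_{g(t)}\leq C_k(tv\circ\phi_t)^{-1-k/2}\leq C_k\delta^{-1-k/2} .$$
The rest is a standard argument (compare \cite{Ham95}). The case $k=0$ and $\Ric\geq0$ give $g\leq g(t)\leq Cg$ and $|\partial_tg(t)|_g\leq C$. The connection $D$ of $g(t)$ differs from $\nabla$ by $g(t)^{-1}*\nabla g(t)$. Hence $\partial_t\nabla^kg(t)=-2\nabla^k\Ric(g(t))$, with $\nabla$ the fixed connection of $g$, is a sum of contractions by $g(t)^{-1}$ of terms
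$$D^j\Ric(g(t))\otimes\nabla^{i_1}g(t)\otimes\dots\otimes\nabla^{i_l}g(t),\qquad j+i_1+\dots+i_l=k,\quad i_1,\dots,i_l\geq1 .$$
If $k\geq1$ and the derivatives of $g(t)$ of order less than $k$ are bounded, we get $|\partial_t\nabla^kg(t)|_g\leq C(1+|\nabla^kg(t)|_g)$. Since $\nabla^kg(1)=0$, Gronwall's lemma bounds $\nabla^kg(t)$ on $(0,1]$. By induction, $|\partial_t\nabla^kg(t)|_g\leq C$ for every $k$. Integrating in $t$ gives the limit and \eqref{rate}. Finally $g(0)\geq g(t)$ because $\Ric\geq0$.
\end{proof}

\subsection{The asymptotic cone}
Set $\ell:=2\sqrt{b+1}$. By \eqref{squeeze} and \eqref{v},
\begin{equation}\label{level}
\{r=\ell\}\subset\{1\leq F\leq b+1\} .
\end{equation}

\begin{prop}\label{cone}
\begin{enumerate}
\item On $M^*$ we have $r=2|V|_{g(0)}$. The set $X:=\{r=1\}$ is a closed connected hypersurface, and $(M^*,g(0))$ is isometric to $((0,\infty)\times X,dr^2+r^2g_X)$, where $g_X:=g(0)|_X$.
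\item This cone is the asymptotic cone of $(M,g)$.
\item For each $k\geq0$, $\A^k_g=\max_X|\nabla^k\Rm(g(0))|_{g(0)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\phi_t$ preserves $V$,
$$|V|^2_{g(t)}=t|\nabla f|^2\circ\phi_t,\qquad d(tF\circ\phi_t)=g(t)(V,\cdot),\qquad\phi_s^*g(t)=s^{-1}g(st) .$$
By \eqref{chain}, the first quantity lies between $tF\circ\phi_t$ and $tv\circ\phi_t$. Letting $t\to0$, we obtain on $M^*$
$$|V|^2_{g(0)}=\frac{r^2}4,\qquad V=\frac r2\nabla^{g(0)}r,\qquad\phi_s^*g(0)=s^{-1}g(0) .$$
Thus $r$ is smooth on $M^*$, $|\nabla^{g(0)}r|_{g(0)}=1$, and $r\circ\phi_s=r/\sqrt s$. It follows that $(s,x)\mapsto\phi_{s^{-2}}(x)$ is a diffeomorphism from $(0,\infty)\times X$ to $M^*$, with inverse $y\mapsto(r(y),\phi_{r(y)^2}(y))$. It sends $\partial_s$ to $\nabla^{g(0)}r$ and dilates $g_X$ by the factor $s^2$, so it pulls $g(0)$ back to $ds^2+s^2g_X$. The hypersurface $X$ is connected because $M^*$ is. It is compact because it is diffeomorphic to $\{r=\ell\}$, which is compact by \eqref{level}.

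(2) Identify $M$ with $C(X)$ as a set, with $p$ as the apex, and let $d_C$ be the cone distance. The map $\phi_t$ is an isometry from $(M,g(t),p)$ to $(M,tg,p)$, so smooth convergence away from the apex is Proposition \ref{zero}. Moreover $d_{g(t)}(p,\cdot)=\sqrt t\,r_p\circ\phi_t$, so \eqref{chain} and \eqref{squeeze} give
\begin{equation}\label{dist}
r-2\sqrt{bt}\leq d_{g(t)}(p,\cdot)\leq r,\qquad0<t\leq1 .
\end{equation}
It remains to show that $d_{g(t)}\to d_C$ uniformly on $\{r\leq L\}$ for each $L$. We have $d_{g(t)}\leq d_C$ by \eqref{dist} and $g(t)\leq g(0)$. Conversely, fix $\epsilon>0$ and join $x,y\in\{r\leq L\}$ by a minimizing $g(t)$-geodesic. By \eqref{dist} it stays in $\{r\leq2L+2\sqrt b\}$. If it avoids $\{r<\epsilon\}$, it lies in a fixed compact subset of $M^*$, so its length is at least $d_C(x,y)-o(1)$ as $t\to0$, uniformly in $x,y$. If it meets $\{r<\epsilon\}$, then by \eqref{dist} its length is at least
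$$r(x)+r(y)-4\sqrt{bt}-2\epsilon\geq d_C(x,y)-4\sqrt{bt}-2\epsilon .$$
As $\epsilon$ is arbitrary, the claim follows.

(3) Each $y\in M^*$ is $\phi_t(x)$ for some $x\in X$ and $t=r(y)^{-2}$, and $y\to\infty$ exactly when $t\to0$. By \eqref{scale},
$$r_p(y)^{2+k}|\nabla^k\Rm(g)|(y)=d_{g(t)}(p,x)^{2+k}\,|\nabla^k\Rm(g(t))|_{g(t)}(x) .$$
By \eqref{dist} and Proposition \ref{zero}, the right-hand side tends to $|\nabla^k\Rm(g(0))|_{g(0)}(x)$ uniformly on $X$.
\end{proof}

\section{The a priori curvature estimate and compactness}\label{sec4}

We now show that \eqref{D} holds on $\mathfrak M$ with uniform constants.

\begin{prop}\label{key}
For each $k\geq0$ there is a constant $C_k=C_k(n,\lambda_0,\Lambda_0,\dots,\Lambda_k)$ such that every member of $\mathfrak M$ satisfies $v^{1+k/2}|\nabla^k\Rm(g)|\leq C_k$ on $M$.
\end{prop}

\begin{proof}
Let $u:=\max_{0\leq j\leq k}|\nabla^j\Rm(g)|^{2/(j+2)}$. We must bound $vu$. By Lemma \ref{rough}, $u\leq K$ for some $K=K(n,k,\lambda_0)>0$. Set
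$$B:=2(k+3)K+\max_{0\leq j\leq k}\Lambda_j^{2/(j+2)},\qquad a:=\sup_M\left(v-\frac Bu\right),$$
where $v-B/u:=-\infty$ at the zeros of $u$. If $a\leq0$ then $vu\leq B$ and we are done, so assume $a>0$.

By \eqref{chain}, $v/r_p^2\to1/4$ at infinity, so $\limsup_{\infty}vu\leq B/4$. Hence $v-B/u\leq-v<0$ outside a compact set, and the supremum $a$ is attained at a point $x$ with $u(x)>0$. Choose $j$ realizing the maximum that defines $u(x)$, and put
$$m:=j+2,\qquad w:=|\nabla^j\Rm(g)|^2,\qquad\rho:=Bw^{-1/m} .$$
Near $x$ the function $\rho$ is smooth and $\rho\geq B/u$, with equality at $x$. So $v-\rho$ has a local maximum at $x$, equal to $a$. At $x$ we therefore have
$$\nabla\rho=\nabla v,\qquad v=\Delta_fv\leq\Delta_f\rho .$$

Also at $x$, we have $w=u^m$ and $|\nabla^i\Rm(g)|\leq u^{1+i/2}$ for all $i\leq j$. Each term of the sum in \eqref{evol} is thus at most $u^{j+3}=uw$, and $\Delta_fw\geq-(m+cu)w$ with $c=c(n,k)$. Using the chain rule, $\rho u=B$ and $|\nabla\rho|^2=|\nabla v|^2\leq v$, we find
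$$v\leq\Delta_f\rho=-\frac\rho m\,\frac{\Delta_fw}w+(m+1)\frac{|\nabla\rho|^2}\rho\leq\rho+cB+(k+3)\frac v\rho .$$
Since $v=\rho+a$ and $\rho\geq B/K\geq2(k+3)$ at $x$, this gives
$$a\leq cB+(k+3)\left(1+\frac a\rho\right)\leq cB+k+3+\frac a2 .$$
Hence $a\leq2(cB+k+3)$, and on all of $M$
\[vu\leq B+au\leq B+2(cB+k+3)K .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{key} and \ref{cone}, every member of $\mathfrak M$ has an asymptotic cone. Let $(M_i,g_i,\nabla f_i,p_i)$ be a sequence in $\mathfrak M$. Objects attached to its $i$-th term carry the index $i$, and those attached to the limit carry no index.

\smallskip
\emph{The limit expander.}
By Lemmas \ref{pot} and \ref{rough}, Theorem \ref{ham} applies, and a subsequence converges to a complete $(M,g,p)$. We pull all objects back by the embeddings $\Psi_i$ and omit these from the notation. For each $L$, the ball $B_{g_i}(p_i,L)$ then lies in $B_g(p,2L)$ when $i$ is large.

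The functions $F_i$ vanish to first order at $p$, and their Hessians $\Ric(g_i)+g_i/2$ are uniformly bounded with all derivatives. After passing to a further subsequence, $F_i\to F$ in $C^\infty_{loc}(M)$. Thus $(M,g,\nabla F,p)$ is an expander satisfying \eqref{H}, and $\crit(F)=\{p\}$ by Lemma \ref{pot}. By \eqref{chain} and Bishop's volume inequality,
$$\int_{M_i\setminus B_{g_i}(p_i,L)}e^{-F_i}d\mu_{g_i}\leq\vol(\mathbb S^{n-1})\int_L^\infty e^{-s^2/4}s^{n-1}ds ,$$
and the same holds on $M$. So $\int_{M_i}e^{-F_i}d\mu_{g_i}\to\int_Me^{-F}d\mu_g\in(0,\infty)$. Consequently the normalized potentials
$$f_i=F_i+\log\Big((4\pi)^{-n/2}\int_{M_i}e^{-F_i}d\mu_{g_i}\Big)$$
converge to a normalized potential $f$. The pointwise estimates of Proposition \ref{key} pass to the limit. Hence Section \ref{sec3} applies to the limit and to all terms of the sequence, with the same constants $b$, $\ell$ and $C_k$.

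\smallskip
\emph{Convergence of the cones.}
Let $\Omega\subset M^*$ be compact. There is $\delta>0$ such that $F\geq\delta$ and $F_i\geq\delta$ on $\Omega$ for large $i$. Fix $t\in(0,1]$. Since $V_i\to V$ in $C^\infty_{loc}$, the flows $\phi_{i,t}$ converge to $\phi_t$ in $C^\infty_{loc}$, and so $g_i(t)\to g(t)$. Applying \eqref{rate} to $g_i$ and to $g$, and using $g_i\to g$ to compare the norms, we get
$$\limsup_{i\to\infty}\|g_i(0)-g(0)\|_{C^k(\Omega,g)}\leq Ct$$
with $C$ independent of $t$. Letting $t\to0$ yields
$$g_i(0)\to g(0)\quad\text{and}\quad r_i=2|V_i|_{g_i(0)}\to r\qquad\text{in }C^\infty_{loc}(M^*) .$$

By \eqref{level} and \eqref{chain}, the hypersurfaces $\Sigma_i:=\{r_i=\ell\}$ lie, for large $i$, in the compact subset $\overline{B_g(p,3\ell)}\cap\{F\geq1/2\}$ of $M^*$. As $r_i\to r$ uniformly there, they eventually lie in $\{|r-\ell|\leq1\}=[\ell-1,\ell+1]\times X$. On this set $r_i$ converges smoothly to the coordinate $r$. By the implicit function theorem, $\Sigma_i$ is the graph of a function on $X$ that converges smoothly to the constant $\ell$. Now $(\Sigma_i,\ell^{-2}g_i(0))$ is isometric to the link $(X_i,g_{X_i})$. The graphs therefore identify $X_i$ with $X$ in such a way that
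\begin{equation}\label{links}
g_{X_i}\to g_X\quad\text{in }C^\infty(X) .
\end{equation}
So $dr^2+r^2g_{X_i}\to dr^2+r^2g_X$ smoothly away from the apex. The identity map between these cones is bi-Lipschitz with constant tending to $1$, which gives pointed Gromov--Hausdorff convergence.

\smallskip
\emph{The limit belongs to $\mathfrak M$.}
Only the bounds on the asymptotic curvature ratios remain to be checked. By Proposition \ref{cone}(3) and \eqref{links},
\[\A^k_g=\lim_{i\to\infty}\A^k_{g_i}\leq\Lambda_k\qquad\text{for all }k\geq0 .\qedhere\]
\end{proof}

\begin{rk}
\begin{itemize}
\item The variant \cite[Theorem 1.5]{Der}, in which the asymptotic bounds are imposed on the links, follows at once. Smooth convergence to the cone and the Gauss equation bound each $\A_g^k$ in terms of the curvature of the link and its derivatives, so Theorem \ref{main} applies. The conditions on the links pass to the limit by \eqref{links}.
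\item The noncollapsing of the links is now a consequence of the proof. From $g(0)\geq g$, \eqref{squeeze} and Lemma \ref{pot} we get
$$\frac{\ell^n}n\vol(X,g_X)=\vol_{g(0)}\{0<r\leq\ell\}\geq\vol_g\{F\leq1\}\geq c(n,\lambda_0)>0 .$$
The lower bound stated in \cite{Der} depends on $\Lambda_0$ rather than on $\lambda_0$. We do not recover that bound, and Theorem \ref{main} does not require it.
\end{itemize}
\end{rk}

\begin{thebibliography}{Ham95}

\bibitem[BC23]{BC} R. H. Bamler and E. Chen, \emph{Degree theory for 4-dimensional asymptotically conical gradient expanding solitons}, arXiv:2305.03154.

\bibitem[CH25]{CH} P.-Y. Chan and M. Hsiao, \emph{Curvature estimates for steady and expanding solitons in higher dimensions}, arXiv:2512.05625.

\bibitem[Che09]{BLC} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem[Che10]{CWC} C.-W. Chen, \emph{On the injectivity radius and tangent cones at infinity of gradient Ricci solitons}, arXiv:1012.1217.

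\bibitem[CD15]{CD} C.-W. Chen and A. Deruelle, \emph{Structure at infinity of expanding gradient Ricci soliton}, Asian J. Math. 19 (2015); arXiv:1108.1468.

\bibitem[C+07]{Chow} B. Chow et al., \emph{The Ricci flow: techniques and applications. Part I}, Math. Surveys Monogr. 135, Amer. Math. Soc., 2007.

\bibitem[CDS24]{CDS} R. J. Conlon, A. Deruelle and S. Sun, \emph{Classification results for expanding and shrinking gradient K\"ahler--Ricci solitons}, Geom. Topol. 28 (2024), 267--351.

\bibitem[Der16]{Der16} A. Deruelle, \emph{Smoothing out positively curved metric cones by Ricci expanders}, Geom. Funct. Anal. 26 (2016), 188--249.

\bibitem[Der17]{Der} A. Deruelle, \emph{Asymptotic estimates and compactness of expanding gradient Ricci solitons}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 485--530. Statement numbers refer to arXiv:1411.2366.

\bibitem[Ham82]{Ham82} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

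\bibitem[Ham95]{Ham95} R. S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem[KW15]{KW} B. Kotschwar and L. Wang, \emph{Rigidity of asymptotically conical shrinking gradient Ricci solitons}, J. Differential Geom. 100 (2015), 55--108.

\bibitem[Pet16]{Pet} P. Petersen, \emph{Riemannian geometry}, 3rd ed., Grad. Texts in Math. 171, Springer, 2016.

\bibitem[PT99]{PT} A. Petrunin and W. Tuschmann, \emph{Diffeomorphism finiteness, positive pinching, and second homotopy}, Geom. Funct. Anal. 9 (1999), 736--774.

\bibitem[SS13]{SS} F. Schulze and M. Simon, \emph{Expanding solitons with non-negative curvature operator coming out of cones}, Math. Z. 275 (2013), 625--639.

\bibitem[Shi89]{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem[Sim07]{Sim} M. Simon, \emph{Local results for flows whose speed or height satisfies a bound of the form $c/t$}, arXiv:0706.4002.

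\end{thebibliography}

\end{document}
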